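\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cre}{cr}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Rg}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\dd}{\partial}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
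\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}

\begin{document}

\title{Torus actions of complexity one and links of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth actions of an $(n-1)$-torus in general position, with connected stabilizers, on simply connected $2n$-manifolds without odd cohomology. The orbit space is a sphere, and the non-free orbits form a polyhedron of codimension three in it, the sponge. For $n\geqslant5$ we classify these actions up to equivariant homeomorphism, under a condition on the sponge which holds whenever the cohomology is generated in degree two. The actions with a given sponge and given stabilizers correspond bijectively to the elements of a finitely generated abelian group, which records how the sponge is linked with itself. We describe this group through homotopy groups of wedges of $2$-spheres and compute its rank. Over a simple polytope the group is zero for the simplex and infinite in all other cases.
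\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

To classify the actions of a compact torus, one usually passes to the orbit space and asks which data on it are needed to rebuild the manifold. When an $n$-torus acts on a $2n$-manifold, the answer is often combinatorial: a quasitoric manifold is recovered from a simple polytope and the stabilizers of its facets \cite{DJ}. The next case is that of complexity one, where a torus $T$ of dimension $n-1$ acts on $X^{2n}$. Circle actions on simply connected $4$-manifolds were classified by Fintushel \cite{Fi}, and tall Hamiltonian actions of complexity one by Karshon and Tolman \cite{KT}.

A topological theory in arbitrary dimension was developed by Ayzenberg \cite{Ay}. Suppose that the fixed points are isolated, the tangent weights are in general position, the stabilizers are connected, $\pi_1(X)=1$ and $H^{\mathrm{odd}}(X)=0$. The orbit space $Q=X/T$ is then a sphere $S^{n+1}$, as shown by Ayzenberg and Masuda \cite{AM}. The non-free orbits form a polyhedron $Z\subset Q$ of dimension $n-2$, called the sponge. By \cite{Ay}, the action is determined by the stabilizers and the pair $(Q,Z)$. To turn this into a classification, one has to find all positions of a given sponge in the sphere which come from smooth actions.

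The following was known about this problem.
\begin{enumerate}
\item For $n=3$ the action is determined by its GKM graph. This is a special case of a theorem of Goertsches, Konstantis and Zoller \cite{GKZ6}.
\item For $n=4$ the same authors found two actions of complexity one with the same GKM graph on manifolds which are not homotopy equivalent \cite{GKZ8}.
\item For $n\geqslant5$ the GKM graph looks as if the action were restricted from an $n$-torus. This was proved by Goertsches and Solomadin \cite{GS}, after a result of Ayzenberg, Masuda and Solomadin \cite{AMS}. Whether the action itself extends is a case of a question of Masuda \cite[Problem 1]{GS}.
\end{enumerate}

In this paper we solve the problem for $n\geqslant5$. The sponge turns out to be a union of homology spheres $S_1,\ldots,S_m$, which meet like the boundaries of the facets of a simple polytope. We assume that their pairwise intersections are connected. This is automatic if $H^*(X)$ is generated in degree two. We construct a finitely generated abelian group $\Lk(Z)$ and an invariant $\ell(X)\in\Lk(Z)$, and prove in Theorem~\ref{thmMain} that $\ell$ is a bijection
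\[
\left\{\begin{array}{c}\text{actions with sponge $Z$ and given stabilizers, up to}\\ \text{equivariant homeomorphisms which fix $Z$}\end{array}\right\}\longrightarrow\Lk(Z).
\]
Informally, $\Lk(Z)$ consists of all ways to link the spheres $S_i$ in $S^{n+1}$, modulo the links between spheres which have a common point. The faces of $Z$ need not be balls and $Z$ need not be simply connected; compare the examples in \cite{So}.

The group depends only on $n$ and the nerve of the family $\{S_i\}$. Theorem~\ref{thmRank} expresses its rank through the numbers of non-faces of the nerve. If $Z$ is the skeleton of a simple polytope, then $\ell(X)$ is the only obstruction for $X$ to be equivariantly homeomorphic to a quasitoric manifold with the restricted action. In this case the action is determined by its sponge and stabilizers exactly when the polytope is a simplex (Corollary~\ref{corPolytope}).

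That knots of codimension three govern circle actions with fixed sets of codimension four is an idea of Montgomery and Yang \cite{MY} and Levine \cite{Le}. The homotopy description of links of spheres is due to Haefliger \cite{Hae}; see also \cite{Hab,CFS}. What is needed here in addition is control over the homeomorphisms near a singular polyhedron. We show that, up to homotopy, each of them is a product of pieces supported near the fixed points (Proposition~\ref{propLocal}).

We do not treat $n=4$, which includes the Grassmann manifold $G_{4,2}$. For sponges with disconnected pairwise intersections we obtain only a partial result, see Remark~\ref{remTwist}.

\section{Simple actions and their sponges}\label{secSponges}

Throughout, $n\geqslant5$ and $T=T^{n-1}$. Homology has integer coefficients unless stated otherwise.

\begin{defin}
A smooth effective action of $T$ on a closed $2n$-manifold $X$ is called \emph{simple} if $X$ is simply connected, $H^{\mathrm{odd}}(X)=0$, all stabilizers are connected, the fixed points are isolated, and at each of them any $n-1$ tangent weights are linearly independent.
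\end{defin}

Let $p\colon X\to Q=X/T$ be the projection and $Z\subset Q$ the sponge. The \emph{faces} of $Z$ are the images of the components of the fixed sets of nontrivial subtori. Faces of dimension $n-2$ are \emph{facets}. We write $T_F$ for the stabilizer over the interior of a face $F$. A \emph{meridian} of a facet is a small $2$-sphere around it. The Euler class of the free part is viewed as a homomorphism $H_2(Q\setminus Z)\to H_1(T)$. We use the following facts.

\begin{itemize}
\item[(A)] \cite[Sections 2 and 4]{Ay}. Over an interior point of a face $F$ of dimension $n-q$, where $2\leqslant q\leqslant n$, there is a chart $(T/T_F)\times\Ro^{n-q}\times\Co^q$ in which $T_F$ acts on $\Co^q$ as the group $\{t_1\cdots t_q=1\}$. Its orbit space is $\Ro^{n-q}\times\dd\Rg^q\times\Co$. The union of the hyperplanes $z_a=0$ projects onto $\Ro^{n-q}\times\dd\Rg^q\times0$, and $Z$ is the part where at least two of the coordinates $r_a=|z_a|$ vanish. The Euler class maps $H_2$ of the local complement of $Z$ isomorphically onto $H_1(T_F)$.
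\item[(B)] \cite[Theorem 1 and its corollary]{AM}. The space $Q$ is homeomorphic to $S^{n+1}$. Every face is acyclic and contains a fixed point, and $\widetilde H^k(Z)=0$ for $k\leqslant n-3$.
\item[(C)] \cite[Proposition 3.7 and Theorem 5.5]{Ay}. For two simple actions, a homeomorphism $(Q,Z)\to(Q',Z')$ which preserves stabilizers and Euler classes lifts to an equivariant homeomorphism.
\end{itemize}

Since $p^{-1}(Z)$ has codimension $4$, we have $H^{n-2}(Z)\cong H_2(Q\setminus Z)\cong H_2^T(X)$. This group is torsion free because $H^3_T(X)=0$. Hence $\widetilde H_k(Z)=0$ for $k\leqslant n-3$ as well.

\begin{prop}\label{propSpheres}
The sponge is a union of homology $(n-2)$-spheres $S_1,\ldots,S_m$, determined by its face structure, with the following property. Exactly $q$ of them pass through the center of a chart \textup{(A)}, and they are given there by the equations $r_a=0$. The space $M$ obtained from $Z$ by attaching a cone to each $S_i$ has the homology of $S^{n-1}$.
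\end{prop}

\begin{proof}
Call the sets $Z\cap\{r_a=0\}$ the \emph{branches} of $Z$ in a chart. For $q\geqslant3$ they are distinct and are determined by the faces. At each point of its boundary, a facet $F$ lies in exactly two branches. This gives a double covering of $\dd F$. It is trivial, since $\dd F$ is a homology sphere of dimension $n-3\geqslant2$. We regard its two sheets as the two branches at the interior points of $F$.

The pairs (a point of $Z$, a branch at this point) form a closed $(n-2)$-manifold $\widetilde Z$. The mapping cylinder $N_0$ of $\widetilde Z\to Z$ is a compact manifold with boundary $\widetilde Z$: in each chart it is a neighborhood of $Z$ in $\Ro^{n-q}\times\dd\Rg^q$. Since $N_0\simeq Z$, it is orientable. By Poincar\'e--Lefschetz duality, the components $S_1,\ldots,S_m$ of $\dd N_0$ are homology spheres, and $H_{n-2}(Z)$ is generated by their classes with the single relation $\sum[S_i]=0$. This gives the homology of $M$.

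It remains to see that two branches at a point lie on different $S_i$. They contain a common facet $F$. If they lay on the same $S_i$, the two copies of $F$ would cancel in $[S_i]$, and $F$ would occur in no cycle of $Z$. By Alexander duality the meridian of $F$ would be null-homologous in $Q\setminus Z$. This contradicts (A).
\end{proof}

Put $[m]=\{1,\ldots,m\}$, $\sigma(z)=\{i\mid z\in S_i\}$ and $Z_I=\bigcap_{i\in I}S_i$. For $|I|\geqslant2$ the set $Z_I$ is a disjoint union of faces. Let $K=\{I\subset[m]\mid Z_I\neq\varnothing\}$ be the nerve, with $\varnothing\in K$. Its maximal simplices are the sets $\sigma(x)$, where $x$ is a fixed point.

For a finite set $J$, let $H(J)$ be the group of integral combinations of symbols $v_i$, $i\in J$, with zero sum of coefficients. Alexander duality identifies $H_2(Q\setminus Z)$ with $H([m])$. The meridian of a facet in $S_i\cap S_{i'}$ becomes $\pm(v_i-v_{i'})$.

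Our hypothesis on the sponge is
\begin{equation}\label{eqStar}
\text{every intersection $S_i\cap S_{i'}$ is connected or empty.}\tag{$*$}
\end{equation}

\begin{lem}\label{lemDegTwo}
If the ring $H^*(X)$ is generated by $H^2(X)$ up to degree $2q$, where $q\geqslant2$, then $Z_I$ is connected or empty for $|I|=q$. In particular, \eqref{eqStar} holds if $H^4(X)$ is spanned by products of classes of degree two.
\end{lem}

\begin{proof}
The ring $H^*_T(X)$ is also generated by $H^2_T(X)$ up to degree $2q$. Let $F\neq F'$ be components of $Z_I$. By (A) we have $T_F=T_{F'}$, and the maps $H_2(BT_F)\to H_2^T(X)$ given by orbits over interior points of $F$ and $F'$ are both identified with the inclusion $H(I)\subset H([m])$. So every class in $H^{2q}_T(X)$ has the same restriction to these two orbits. But the Thom class of $p^{-1}(F)$ restricts to a product of nonzero weights on the first orbit and to zero on the second.
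\end{proof}

\begin{defin}
The \emph{weighted sponge} of a simple action is the pair $(Z,\mu)$, where $\mu(z)\subset T$ is the stabilizer over $z$. Fix such a pair. A \emph{marking} of a simple action is a homeomorphism of $Z$ onto its sponge which preserves stabilizers. We denote by $\St(Z,\mu)$ the set of marked simple actions, up to equivariant homeomorphisms compatible with the markings.
\end{defin}

Unmarked actions correspond to the orbits of the group of homeomorphisms of $(Z,\mu)$ on $\St(Z,\mu)$.

\section{A neighborhood of the sponge}\label{secNbhd}

\begin{con}\label{conModel}
For a nonempty finite set $J$, let $Y_J=J*S^1$ be the union of discs $D_i$, $i\in J$, with a common boundary circle. This space is functorial in $J$. It is homotopy equivalent to a wedge of $|J|-1$ two-spheres, and $H_2(Y_J)=H(J)$. Put $Y=Y_{[m]}$ and
\[
E=\bigcup_iS_i\times D_i\subset Z\times Y,\qquad N=\bigcup_iS_i\times\Cone(D_i)\subset Z\times\Cone(Y).
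\]
Let $\rho\colon E\to Z$ and $f_0\colon E\to Y$ be the projections. Then $N$ is the mapping cylinder of $\rho$. Let $N^\circ\supset N$ be the open mapping cylinder. The open cone over $D_i$ is a half-space, bounded by the open cone $\Ro^2$ over $S^1$. Therefore
\[
N^\circ\cong\Int N_0\times\Ro^2,
\]
and $N$ is an $(n+1)$-manifold with boundary $E$. The sequence of the pair $(E,Z\times S^1)$ shows that $E$ has homology only in degrees $0,2,n-2,n$, and that $f_0$ identifies $H_2(E)$ with $H([m])$.
\end{con}

The next statement is where the smoothness of the action is essential.

\begin{prop}\label{propNbhd}
If \eqref{eqStar} holds, the marking of any simple action extends to an open embedding $j\colon N^\circ\to Q$.
\end{prop}

\begin{proof}
We construct invariant submanifolds $\Delta_i\subset X$ of codimension two, defined near $\Sigma_i=p^{-1}(S_i)$, which contain $\Sigma_i$ and are mutually transverse.

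\emph{Step 1.} Let $X'$ be the preimage of the faces of dimension at most $n-3$. At a point of $\Sigma_i\cap X'$ the weights of the stabilizer on the coordinates $z_a$ are pairwise non-proportional. So the coordinate plane $\xi_i$ corresponding to the branch $S_i$, and the projection onto it, do not depend on the chart. Extend $\xi_i$ to a smooth invariant plane field near $\Sigma_i\cap X'$; for this, patch the local projections and take the spectral subspace for the eigenvalues close to $1$.

In each chart take the radial vector field of this coordinate, and patch these fields by an invariant partition of unity. The resulting field vanishes on $\Sigma_i$. At the points of $\Sigma_i\cap X'$ its derivative is the projection onto $\xi_i$. Hence its orthogonal projection to $\xi_i$, for an invariant metric, is transverse to zero there. The zero sets of these sections define the $\Delta_i$ near $X'$. They are mutually transverse along $X'$, and therefore near it.

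\emph{Step 2.} Let $F=S_i\cap S_{i'}$ be a facet. Remove a thin open collar of $\dd F$ to get $F^\circ$, so that $\Delta_i$ and $\Delta_{i'}$ are defined over a neighborhood of $\dd F^\circ$. Choose an invariant tubular neighborhood of $p^{-1}(F^\circ)$ in which they are linear there. The circle $T_F$ makes the normal bundle a complex bundle of rank two, and the invariant planes are the complex lines. Modulo $T$ these lines form an $S^2$-bundle $\beta$ over $F^\circ$. The submanifolds $\Delta_i,\Delta_{i'}$ give two disjoint sections of $\beta$ over $\dd F^\circ$. It suffices to extend the second section over $F^\circ$, since the complementary lines to a given one form a contractible space.

The orbit space of a small normal sphere bundle is a copy of $\beta$ in $Q\setminus S_i$. The latter space is simply connected by general position, so $Q\setminus S_i\simeq S^2$ by Alexander duality. The resulting map $\beta\to S^2$ has degree $\pm1$ on the fibers, and is thus a fiber homotopy trivialization. So we must show that the second section is null-homotopic in $Q\setminus S_i$.

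Near $\dd F$ the set $p(\Delta_{i'})$ is a collar of $S_{i'}$ whose interior misses $Z$. Inside this collar slide the section across $\dd F$, and then lower it to $S_{i'}\setminus F$. By \eqref{eqStar} this set is disjoint from $S_i$. It is also acyclic, and any map from an acyclic complex to $S^2$ is null-homotopic. Hence the section extends. The two line subbundles extend $\Delta_i$ and $\Delta_{i'}$ over $F^\circ$.

\emph{Step 3.} By transversality, local equivariant defining functions of the $\Delta_i$ can be completed to a chart of the form (A). So $p(\Delta_i)$ is a manifold with boundary $S_i$, and the union of open collars of these boundaries is a locally flat copy of $\Int N_0$ in $Q$. A locally flat submanifold of codimension two in a manifold of dimension $\neq4$ has a normal plane bundle \cite{KS2}. Here this bundle is trivial, because $H^1(Z;\Zo/2)=H^2(Z)=0$.
\end{proof}

From now on we assume \eqref{eqStar}. An embedding $j$ as above turns the Euler class into a homomorphism $e_j\colon H([m])=H_2(E)\to H_1(T)$. It takes each meridian to a generator of $H_1(T_F)$. For the three facets along a face of dimension $n-3$ these generators are pairwise independent and add up to zero, so the sign of one determines the others. Hence $\mu$ determines $e_j$ up to an overall sign. This sign is changed by a reflection of the circle $S^1\subset Y$. Fix one of the two possible homomorphisms and call it $e$.

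\begin{defin}
A \emph{framing} of a marked action is an embedding $j$ as in Proposition~\ref{propNbhd} with $e_j=e$. Let $\Gl$ be the set of homotopy classes of maps $E\to Y$ which agree with $f_0$ on $H_2$.
\end{defin}

Every marked action has a framing $j$. The manifold $C=Q\setminus j(\Int N)\simeq Q\setminus Z$ is simply connected and has the homology of $Y$, and $H_2(E)\to H_2(C)$ is an isomorphism. So there is a homotopy equivalence $C\to Y$, unique up to homotopy, whose composition with $j|_E$ lies in $\Gl$. We denote this composition by $f_j\in\Gl$.

\begin{rem}\label{remTwist}
Condition \eqref{eqStar} is needed only in Step 2. Without it, that step produces an obstruction in $\pi_{n-3}(S^2)$ for each facet. Theorem~\ref{thmMain} and its proof then apply to the set of those actions which admit a framing, provided this set is nonempty. We do not classify the remaining ones.
\end{rem}

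\section{The group of links}\label{secGroup}

A \emph{handlebody} of rank $r$ is a boundary connected sum $V$ of $r$ copies $W_1,\ldots,W_r$ of $S^2\times D^{n-2}$. Equivalently, $V=V^3\times D^{n-3}$, where $V^3$ is a $3$-ball with $r$ holes. Let $A(V)$ be the set of homotopy classes, relative to $\dd V$, of self-maps of $V$ which are the identity on $\dd V$. This is $\pi_{n-3}$ of the space of such self-maps of $V^3$. Hence it is an abelian group under composition. It acts trivially on $H_2(V)$.

The manifold $V^3$ is obtained from its boundary by attaching $r$ arcs and one $3$-cell. Restriction of maps to the arcs is a fibration over $(\Omega V)^r$ with fiber $\Omega^3V$. The attaching map of the $3$-cell is a signed sum of the boundary spheres, transported along the arcs. So the connecting homomorphism is the Whitehead product $w(u\otimes a)=\pm[u,a]$, and we get an exact sequence
\begin{equation}\label{eqHaef}
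H_2(V)\otimes\pi_{n-1}(V)\xrightarrow{w}\pi_n(V)\to A(V)\xrightarrow{\lambda}H_2(V)\otimes\pi_{n-2}(V)\xrightarrow{w}\pi_{n-1}(V).
\end{equation}
Here $\pi_n(V)$ acts by altering a map on a top cell. The homomorphism $\lambda$ is the primary difference from the identity in $H^{n-2}(V,\dd V;\pi_{n-2}(V))=H_2(V)\otimes\pi_{n-2}(V)$. The last map is the obstruction to extending over the top cell.

\begin{rem}
Up to framings, \eqref{eqHaef} is Haefliger's sequence \cite{Hae} for links of $r$ spheres $S^{n-2}$ in $S^{n+1}$. A homeomorphism of $V$ defines a link of $r$ discs in a ball with exterior $V\times[0,1]$. This explains our terminology, but will not be used.
\end{rem}

\begin{lem}\label{lemRealize}
Let $V$ be a handlebody.
\begin{enumerate}
\item Every element of $A(V)$ is a product of the class of a diffeomorphism and of elements supported in $W_1,\ldots,W_r$.
\item Every element of $A(V)$ is represented by a homeomorphism.
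\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\widehat V_i\supset V$ be obtained by filling all holes but the $i$-th. Extension by the identity gives an isomorphism $A(W_i)\to A(\widehat V_i)$. It kills $A(W_{i'})$ for $i'\neq i$, since $W_{i'}$ lies in a ball in $\widehat V_i$. So we may assume that the given element $g$ is trivial in every $A(\widehat V_i)$.

Regard $g$ as an element of the smooth structure set of $V$ relative to the boundary \cite{Wall}. The space $V/\dd V$ has $r$ cells of dimension $n-2$ and one of dimension $n$. The restriction of the normal invariant of $g$ to the $i$-th cell can be computed in $\widehat V_i$, so it is zero. Thus the normal invariant comes from $\pi_n(G/O)$. Filling all the holes shows that it vanishes, because $A(D^n)=0$. By the surgery exact sequence, the structure $g$ is the connected sum of the identity with a homotopy sphere. Filling the holes again shows that this sphere is standard. So $g$ is homotopic relative to $\dd V$ to a diffeomorphism.

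(2) By (1) we may take $V=S^2\times D^k$ with $k=n-2\geqslant3$. Then $A(V)=\pi_k(G_3)$, where $G_3$ is the space of self-equivalences of $S^2$. The classes coming from the block group $\widetilde{PL}_3$ are represented by homeomorphisms, and $\pi_k(G_3/\widetilde{PL}_3)\cong\pi_k(G/PL)$ by \cite{RS}. So we need the composition $\pi_k(G_3)\to\pi_k^s\to\pi_k(G/PL)$ to vanish (compare \cite{Mi}). The second map is zero unless $k\equiv2\pmod4$, when it is the Kervaire invariant. The first map factors through $\pi_{k+3}(S^3)$.

For $k=6$ we have $\pi_9(S^3)=\Zo/3$. For $k>6$, a class of Kervaire invariant one has Adams filtration two \cite{Br}. The unstable Adams spectral sequence of $S^3$ starts from the admissible monomials $\lambda_{i_1}\lambda_{i_2}\cdots$ with $i_1\leqslant2$ and $i_2\leqslant2i_1$ \cite{Cu}. Hence all classes of $S^3$ in stems above $6$ have filtration at least three, and suspension does not lower the filtration.
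\end{proof}

\begin{con}\label{conCells}
The faces of $Z$ are smooth manifolds with corners. So we can choose a fine triangulation of $Z$ in which they are subcomplexes and the local models are piecewise linear. Triangulate $Y$ as well. Then $E$ is an oriented PL manifold divided into cells $a\times b$. Here $a$ is a simplex of $Z$, $b$ is a simplex of $Y_{\sigma(a)}$, and $\sigma(a)=\{i\mid a\subset S_i\}$. We write $c^*$ for the cell dual to a cell $c$.

For a vertex $z$ of the triangulation let $B_z$ be its star in the barycentric subdivision, and put $V_z=\rho^{-1}(B_z)$. This is the union of the cells $(z\times b)^*$, and a regular neighborhood of $z\times Y_{\sigma(z)}$. The manifold $E$ is spin, since $H_2(E)$ is generated by meridians. As $n\geqslant5$, it follows that $V_z$ is a handlebody of rank $|\sigma(z)|-1$.

Choose a spanning tree in $K$. For each of its edges choose a vertex $z$ inside the corresponding facet. Join the resulting pieces $W_i=V_z\cong S^2\times D^{n-2}$ by tubes. We get a handlebody $V\subset E$ with $H_2(V)=H_2(E)$. We may assume that $V$ and the handlebodies $V_x$ of the fixed points $x$ are pairwise disjoint.
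\end{con}

\begin{lem}\label{lemCone}
A homeomorphism of $E$ supported in some $V_z$ extends to a homeomorphism of $N^\circ$ which is the identity on $Z$.
\end{lem}

\begin{proof}
The part of $N$ over $B_z$ is a cone with apex $z$, and $B_z$ is a subcone. Its base is the union of $V_z$ and the mapping cylinder over $\dd B_z$. Extend by the identity to the base, then conically, then by the identity to the rest of $N$, and as a product to $N^\circ\setminus N$.
\end{proof}

Self-maps of $V$ or $V_z$ extend to $E$ by the identity. So $A(V)$ and $A(V_z)$ act on $\Gl$ by precomposition.

\begin{lem}\label{lemTorsor}
The action of $A(V)$ on $\Gl$ is simply transitive.
\end{lem}

\begin{proof}
Let $V'$ be the closure of $E\setminus V$, and let $f\in\Gl$. By duality, $f|_{V'}$ is a homology equivalence. Since $Y$ is simply connected, it induces a weak equivalence $\Map(Y,Y)\to\Map(V',Y)$. A self-map of $Y$ is determined up to homotopy by its effect on $H_2$. Hence $\Gl$ consists of the maps which restrict to one component of $\Map(V',Y)$. Over this component the restriction fibration has a section up to homotopy, given by $h\mapsto hf$. So $\Gl$ is the set of components of its fiber. The fiber consists of the maps $V\to Y$ which agree with $f$ on $\dd V$. As $f|_V$ is a homotopy equivalence, its components correspond bijectively to $A(V)$.
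\end{proof}

We identify $\Gl$ with $A(V)$, taking $f_0$ as zero. For a fixed point $x$ the action of $A(V_x)$ commutes with that of $A(V)$, so it is an action by translations. This defines a homomorphism $A(V_x)\to A(V)$.

It is compatible with the sequences \eqref{eqHaef} and the inclusion $Y_{\sigma(x)}\subset Y$, because the maps in \eqref{eqHaef} are given by difference cochains. Note here that the primary difference of $f\in\Gl$ from $f_0$ is well defined in $H^{n-2}(E;\pi_{n-2}(Y))$. Indeed, below degree $n-2$ the manifold $E$ has reduced cohomology only in degree $2$, and the resulting choice of a homotopy is absorbed by loops in $\Map(Y,Y)$.

\begin{defin}
The \emph{group of links} of the sponge is the finitely generated abelian group
\[
\Lk(Z)=A(V)\Big/\sum_{x\in X^T}\Imm\bigl(A(V_x)\to A(V)\bigr).
\]
For a marked action $X$ with a framing $j$, let $\ell(X)\in\Lk(Z)$ be the class of $f_j$.
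\end{defin}

We will see that $\ell(X)$ does not depend on $j$. This requires a vanishing result.

\section{Homology of the sponge with coefficients}\label{secHomology}

A \emph{system} is a functor $\Pi$ from nonempty finite sets, with all maps, to abelian groups. It takes injections to split injections. Examples are $\pi_k\colon J\mapsto\pi_k(Y_J)$ and $H=\pi_2$. The Whitehead product is a morphism of systems $w\colon H\otimes\pi_k\to\pi_{k+1}$. For $d\geqslant1$, we say that $\Pi$ has \emph{height} at most $d$ if each $\Pi(J)$ is generated by the subgroups $\Pi(I)$ with $I\subset J$ and $|I|\leqslant d$.

Triangulate $M$ by coning the triangulations of the $S_i$. Put $\sigma(a)=\{i\}$ for the new simplices in the $i$-th cone. Passing to a face of $a$ enlarges $\sigma(a)$. So there is a chain complex $\bigoplus_a\Pi(\sigma(a))$, whose homology we denote by $H_*(M;\Pi)$. The groups $H_*(Z;\Pi)$ and $H_*(E;\Pi)$ are defined in the same way, with $\sigma(a\times b)=\sigma(a)$. If $\Pi$ vanishes on singletons, then $H_*(M;\Pi)=H_*(Z;\Pi)$. The group $H_0(Z;\Pi)$ is generated by the groups $\Pi(\sigma(x))$ of the fixed points, since each face is connected and contains a fixed point.

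\begin{con}\label{conShift}
We use the shift familiar from the theory of FI-modules \cite{CEFN}. Put $\Pi^+(J)=\Pi(J\sqcup\{*\})$ and $\Pi'=\Pi^+/\Pi$. The maps which send one element of $J$ to $*$ give commuting idempotents on $\Pi^+(J)$. They produce a decomposition into cross-effects
\[
\Pi^+(J)=\bigoplus_{I\subset J}\cre(I),
\]
which is natural for inclusions. Therefore $H_*(M;\Pi^+)$ is the direct sum over $I$ of the ordinary homology groups, with coefficients in $\cre(I)$, of the following spaces: $M$ for $I=\varnothing$, a cone for $|I|=1$, and $Z_I$ for $|I|\geqslant2$. By (B) and Proposition~\ref{propSpheres},
\begin{equation}\label{eqPlus}
H_k(M;\Pi^+)=0\quad\text{for }1\leqslant k\leqslant n-2.
\end{equation}

If $\Pi$ has height at most $d\geqslant2$, then $\Pi'$ has height at most $d-1$, because the subsets not containing $*$ contribute zero. If $\Pi$ has height at most $1$, then $\Pi(*)\to\Pi'(J)$ is onto. Since inclusions induce injections on $\Pi'$, this system is then a constant quotient of $\Pi(*)$.
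\end{con}

\begin{lem}\label{lemVanish}
If $\Pi$ has height at most $d$, then $H_k(M;\Pi)=0$ for $1\leqslant k\leqslant n-1-d$.
\end{lem}

\begin{proof}
By \eqref{eqPlus}, the group $H_k(M;\Pi)$ is the cokernel of $H_{k+1}(M;\Pi^+)\to H_{k+1}(M;\Pi')$. For $d=1$ the target is $H_{k+1}(M)\otimes\Pi'$, and it is the image of $H_{k+1}(M)\otimes\Pi(*)$. For $d\geqslant2$ the target vanishes by induction.
\end{proof}

\begin{lem}\label{lemHeight}
For $k\geqslant3$ the system $\pi_k$ has height at most $k-1$, and $H\otimes\pi_k$ has height at most $k$. The system $H\otimes H$ has height at most $3$.
\end{lem}

\begin{proof}
Fix $0\in J$, so that $Y_J$ is a wedge of the spheres $u_i=v_i-v_0$. By the Hilton--Milnor theorem, $\pi_k(Y_J)$ is generated by compositions of Whitehead products of length at most $k-1$ with elements of homotopy groups of spheres. A generator which involves at most $k-2$ different letters $u_i$ comes from a subset of size at most $k-1$.

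The remaining generators are integral combinations of products $[\ldots[[u_1,u_2],u_3],\ldots,u_{k-1}]$ of distinct letters, in some numbering. Let $\eta$ be the Hopf map, and consider
\[
[\ldots[(u_1-u_2)\circ\eta,\;u_3-u_1],\ldots,u_{k-1}-u_1]\in\pi_k(Y_{\{1,\ldots,k-1\}}).
\]
We have $(u_1-u_2)\circ\eta=u_1\circ\eta+u_2\circ\eta\pm[u_1,u_2]$. On expanding, we get the given product up to sign, together with terms each of which misses one of the letters $u_1,\ldots,u_{k-1}$. This proves the first claim.

The group $H(J)$ is generated by the elements $v_i-v_{i'}$ for any fixed $i'$. Choosing $i'$ in the subset from which the second factor comes, we see that tensoring with $H$ raises the height by at most one. Finally, $H$ has height at most $2$.
\end{proof}

The two lemmas give
\begin{align}
H_{n-k}(Z;\pi_k)&=0\quad\text{for }3\leqslant k\leqslant n-1,\label{eqV1}\\
H_{n-k-2}(Z;H\otimes\pi_k)&=0\quad\text{for }2\leqslant k\leqslant n-3,\label{eqV2}\\
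H_1(Z;\pi_{n-1}/\Imm w)&=0.\label{eqV3}
\end{align}
Filter the chain complex of $E$ by $\dim a$. Since $Y_{\sigma(a)}$ has free homology, in degrees $0$ and $2$ only, we get exact sequences
\begin{equation}\label{eqGysin}
H_{k-2}(Z;H\otimes\Pi)\to H_k(E;\Pi)\to H_k(Z;\Pi).
\end{equation}

\section{Classification of simple actions}\label{secClass}

\begin{prop}\label{propLocal}
If $j$ and $j'$ are framings of the same marked action, then $f_j$ and $f_{j'}$ have the same class in $\Lk(Z)$.
\end{prop}

\begin{proof}
For a cell $c=a\times b$ let $U(c)\subset E$ be the preimage under $\rho$ of the open star of $a$. It contains $c^*$, and $U(c')\subset U(c)$ if $c'^*$ is a face of $c^*$. Contracting the star shows that $f_0\colon U(c)\to Y_{\sigma(c)}$ is a homotopy equivalence. Call a self-map of $E$, or a homotopy, \emph{small} if it takes each $c^*$ into $U(c)$. The identity is small, and so is every element of $A(V_x)$.

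For small $\varepsilon$ the embedding $j$ takes the level $E\times\{\varepsilon\}$ of the mapping cylinder into $j'(N\setminus Z)$. Projecting along the second cylinder, we get a map $\varphi\colon E\to E$. As $\varepsilon\to0$, the map $\rho\varphi$ tends uniformly to $\rho$. So we may assume that $\varphi$ is small. Then $\varphi$ multiplies each meridian by an integer, and this integer is $1$ because $e_j=e_{j'}$. Hence $\varphi$ is the identity on $H_2(E)$, and $f_j\simeq f_{j'}\varphi$. We will show that $\varphi$ is homotopic to a product of elements $g_x\in A(V_x)$.

We apply obstruction theory to small maps and small homotopies, on the skeleta of the dual cell decomposition. All the spaces $U(c)$ are simply connected. A cochain of degree $k$ with coefficients in $\pi_t$ assigns to each $k$-cell $c^*$ an element of $\pi_t(U(c))=\pi_t(Y_{\sigma(c)})$. So the relevant cohomology group is $H_{n-k}(E;\pi_t)$.

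\emph{Degrees $k\leqslant n-3$.} The map $\varphi$ can be made the identity on the $1$-skeleton. The difference class in degree $2$ lies in $H_{n-2}(E;H)$. By \eqref{eqV2} and \eqref{eqGysin} this group embeds in $H_{n-2}(Z;H)$, which is a group of top-dimensional cycles. The coefficient of a top simplex is the value of the difference class on its meridian, which is zero. For $3\leqslant k\leqslant n-3$ we have $H_{n-k}(E;\pi_k)=0$ by \eqref{eqV1}, \eqref{eqV2} and \eqref{eqGysin}. So $\varphi$ can be made the identity on the $(n-3)$-skeleton.

\emph{Degree $n-2$.} The difference class lies in $H_2(E;\pi_{n-2})$. By \eqref{eqV1} it comes from a class $\alpha\in H_0(Z;H\otimes\pi_{n-2})$. Represent $\alpha$ by elements
\[
\alpha_x\in(H\otimes\pi_{n-2})(\sigma(x))=H^{n-2}(V_x,\dd V_x;\pi_{n-2}(V_x)),\qquad x\in X^T.
\]
Alter the identity inside each $V_x$ by a cocycle representing $\alpha_x$. This gives a small map on the $(n-1)$-skeleton. The obstruction to extending it over $E$ is the class $\sum_xw(\alpha_x)\in H_0(Z;\pi_{n-1})$. On the $(n-2)$-skeleton this map agrees with $\varphi$ up to small homotopy, and $\varphi$ is defined on all of $E$. Hence the obstruction class is zero.

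By \eqref{eqV3} the map $H_0(Z;\Imm w)\to H_0(Z;\pi_{n-1})$ is injective. So $\alpha$ vanishes in $H_0(Z;\Imm w)$, and therefore comes from $H_0(Z;\Ker w)$. This means that the $\alpha_x$ can be chosen with $w(\alpha_x)=0$ for every $x$. By \eqref{eqHaef}, $\alpha_x=\lambda(g_x)$ for some $g_x\in A(V_x)$. Now $\varphi$ and $\prod g_x$ agree on the $(n-2)$-skeleton, up to small homotopy.

\emph{Degrees $n-1$ and $n$.} We have $H_1(E;\pi_{n-1})=0$ by \eqref{eqV1} and \eqref{eqGysin}. The last difference class lies in $H_0(Z;\pi_n)$, and is represented by elements of the groups $\pi_n(V_x)$. It is removed by altering each $g_x$ on a top cell.
\end{proof}

An equivariant homeomorphism compatible with markings takes framings to framings. Hence $\ell$ is well defined on $\St(Z,\mu)$.

\begin{thm}\label{thmMain}
Let $n\geqslant5$, and let $(Z,\mu)$ be the weighted sponge of a simple action of $T^{n-1}$. Assume that the intersections $S_i\cap S_{i'}$ are connected or empty. Then
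\[
\ell\colon\St(Z,\mu)\to\Lk(Z)
\]
is a bijection.
\end{thm}

\begin{proof}
\emph{Injectivity.} Let $X$ and $X'$ have framings $j$ and $j'$, and let $\ell(X)=\ell(X')$. By Lemmas \ref{lemRealize}(2) and \ref{lemCone}, each element of $A(V_x)$ is induced by a homeomorphism of $N^\circ$ fixing $Z$. Composing $j$ with such homeomorphisms, we may assume that $f_j=f_{j'}$. Then the identity of $E$ extends to a homotopy equivalence $C'\to C$ between the complements of the two copies of $N$.

The manifold $C$ is simply connected, has dimension $n+1\geqslant6$, and has the homology of a wedge of $2$-spheres. By the topological surgery exact sequence \cite{KS1,Wall}, its structure set relative to the boundary is $H_2(C)\otimes L_{n-1}(\Zo)$. This identification is natural and additive for inclusions of submanifolds of codimension zero. The collars $W_i\times[0,1]\subset C$ of the pieces $W_i\subset E$ from Construction~\ref{conCells} carry a basis of $H_2(C)$. So every structure on $C$ is supported in these collars.

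Thus $C'$ is homeomorphic, relative to $E$, to the result of replacing each $W_i\times[0,1]$ by a homotopy equivalent manifold with the same boundary. Such a manifold is a simply connected $h$-cobordism, and hence a product. We obtain a homeomorphism $C'\to C$ whose restriction to $E$ is supported in the $W_i$. By Lemma~\ref{lemCone} it extends to a homeomorphism $Q'\to Q$ which is the identity on $Z$. It is the identity on $H_2(E)$, so it preserves the Euler classes. By (C) it lifts to an equivariant homeomorphism.

\emph{Surjectivity.} Start with any marked action $X$ with a framing $j$. An element of $A(W_i)$ is induced by a change of framing, by Lemmas \ref{lemRealize}(2) and \ref{lemCone}. So it vanishes in $\Lk(Z)$, by Proposition~\ref{propLocal}. By Lemma~\ref{lemRealize}(1), every element of $\Lk(Z)$ is therefore represented by a diffeomorphism $\gamma$ of $V$ which is the identity near $\dd V$. We construct an action with invariant $\ell(X)+[\gamma]$.

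The embedding $j$ identifies $\Int V\times\Ro$ with an open subset of the smooth manifold $Q\setminus Z$. The smooth structure on $\Int V\times\Ro$ is unique up to small isotopy, since $V$ is homotopy equivalent to a $2$-complex and $TOP/O$ is $2$-connected \cite{KS1}. So we may assume that $j$ is smooth on this subset.

We have $H^2(V,\dd V)=H_{n-2}(V)=0$. Hence $\gamma$ lifts to an equivariant diffeomorphism of the principal bundle $p^{-1}(j(V))$ which is the identity near the boundary. Cut $X$ along this hypersurface and glue it back by the lift. We get a smooth $T$-manifold $X^\gamma$, equal to $X$ near the non-free orbits, with orbit space $N\cup_\gamma C$.

We check that $X^\gamma$ is simple. Its free part is a principal bundle over a simply connected base, and the non-free part has codimension $4$. So $\pi_1(X^\gamma)$ is generated by the loops in one orbit. They contract, because there is a fixed point.

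Next consider the Mayer--Vietoris homomorphism
\[
H^*_T(p^{-1}(j(N)))\oplus H^*(C)\to H^*(E).
\]
It is the same for $X$ and $X^\gamma$, since $H^*(C)$ lives in degrees $0$ and $2$, where $\gamma$ acts trivially on $H^*(E)$. By \cite[Lemma 2.1]{MP}, for a closed $T$-manifold with a finite nonempty fixed set, the odd cohomology vanishes if and only if the equivariant cohomology is free over $H^*(BT)$. So $H^*_T(X)$ is free, while $H^*(E)$ is a torsion module. Hence the displayed homomorphism is onto, and its kernel is $H^*_T(X)$. It follows that $H^*_T(X^\gamma)\cong H^*_T(X)$, and $H^{\mathrm{odd}}(X^\gamma)=0$.

The inclusion of $N$ is a framing of $X^\gamma$, and its class in $\Gl$ is $f_j\gamma$. Thus $\ell(X^\gamma)=\ell(X)+[\gamma]$.
\end{proof}

\section{Ranks and reductions of quasitoric manifolds}\label{secRanks}

Rationally, the homotopy groups of a wedge of $r$ two-spheres form a free graded Lie algebra on $r$ odd generators. So $w$ is rationally onto, and the rank of $\pi_{k+1}$ is given by the graded Witt formula
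\[
l_k(r)=\frac1k\sum_{t\mid k}\operatorname{M\ddot{o}b}(t)\,(-1)^{k+k/t}\,r^{k/t},
\]
where $\operatorname{M\ddot{o}b}$ is the M\"obius function. Let $\Lambda$ be the kernel of $w\colon H\otimes\pi_{n-2}\to\pi_{n-1}$. The rank of $\Lambda(J)$ is a polynomial in $s=|J|$ of degree $n-2$. We define numbers $c_k$ by expanding it:
\[
(s-1)\,l_{n-3}(s-1)-l_{n-2}(s-1)=\sum_{k=0}^{n-2}c_k\binom sk.
\]
Comparing the leading coefficients gives $c_{n-2}=(n-4)!$. Let $\nu_k$ be the number of $k$-element subsets $I\subset[m]$ with $Z_I=\varnothing$.

\begin{thm}\label{thmRank}
Let $Z$ be as in Theorem~\textup{\ref{thmMain}}.
\begin{enumerate}
\item If any $n-1$ of the spheres $S_i$ have a common point, then $\Lk(Z)=0$.
\item If some $n-2$ of them have no common point, then $\Lk(Z)$ is infinite. In this case there are infinitely many simple actions with weighted sponge $(Z,\mu)$, no two of which are equivariantly homeomorphic.
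\item If all nonempty $Z_I$ are connected, in particular if $H^*(X)$ is generated in degree two, then
\[
\rk\Lk(Z)=\sum_{k=2}^{n-2}c_k\nu_k.
\]
\end{enumerate}
\end{thm}

\begin{proof}
For a system $\Pi$ put $\Phi(\Pi)=\Pi([m])/\sum_x\Pi(\sigma(x))$. This is the cokernel of the map $H_0(M;\Pi)\to\Pi([m])$. By \eqref{eqHaef} there is an exact sequence
\[
\Phi(\pi_n/\Imm w)\to\Lk(Z)\to\Phi(\Lambda)\to0,
\]
and its first term is finite.

(1) By the Hilton--Milnor theorem, the cross-effects $\cre(I)$ of $H\otimes\pi_{n-2}$ vanish for $|I|>n-2$. The same holds for its subsystem $\Lambda$, which therefore has height at most $n-1$. So does $\pi_n$, by Lemma~\ref{lemHeight}. Hence both outer terms vanish.

(2) Let $Z_I=\varnothing$ and $|I|=n-2$. Since $m\geqslant n$, sending all the other indices to $*$ gives a surjection $\Pi([m])\to\Pi^+(I)\to\cre(I)$, natural in $\Pi$. It kills each $\Pi(\sigma(x))$, because $I\not\subset\sigma(x)$. For $\Pi=\Lambda$ the group $\cre(I)$ has rank $c_{n-2}>0$. So the image of $\Lk(Z)$ in $\Phi(H\otimes\pi_{n-2})$ is infinite.

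The image of $\ell(X)$ in this group is the primary difference of $f_j$ from $f_0$. A change of marking induces a homeomorphism of $N$, under which $f_0$ is preserved up to a permutation of the discs $D_i$ and a reflection. So the primary difference changes only by the action of a finite group. This proves the second claim.

(3) Consider systems $\Pi$ of finite-dimensional rational vector spaces, of height at most $n-1$. We claim that $\dim\Pi(J)=\sum_kc_k(\Pi)\binom{|J|}k$ for some numbers $c_k(\Pi)$, and that $\dim\Phi(\Pi)=\sum_kc_k(\Pi)\nu_k$.

Since the $Z_I$ are connected, $H_0(M;\Pi^+)=\bigoplus_{I\in K}\cre(I)$. So this group embeds in $\Pi^+([m])$, and the claim holds for $\Pi^+$. It also holds for constant systems, as $\nu_0=0$.

By Lemma~\ref{lemVanish} we have $H_1(M;\Pi'')=0$, where $\Pi''=(\Pi')'$. Hence $H_0(M;\Pi')$ embeds in $H_0(M;(\Pi')^+)$, and therefore in $\Pi'([m])$. By the snake lemma the sequence
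\[
0\to\Phi(\Pi)\to\Phi(\Pi^+)\to\Phi(\Pi')\to0
\]
is exact. The claim follows by induction on the height. Apply it to $\Lambda\otimes\Qo$, and note that $\nu_1=0$.
\end{proof}

\begin{ex}
For $n=5$ the polynomial is $\binom{s+1}3$, and $\rk\Lk(Z)=\nu_2+\nu_3$. For $n=6$ it is $\frac1{12}((s-1)^4-(s-1)^2)$, and $\rk\Lk(Z)=\nu_3+2\nu_4$. For instance, let the subtorus $\{t_1\cdots t_5=1\}$ act on $(\CP^1)^5$. The sponge is the $3$-skeleton of the $5$-cube, with $\nu_2=5$ and $\nu_3=40$. The marked actions with this weighted sponge form a group of rank $45$.
\end{ex}

A \emph{reduction} of a quasitoric manifold is the restriction of its $T^n$-action to a subtorus of dimension $n-1$.

\begin{cor}\label{corPolytope}
Let $n\geqslant5$, and let $X$ be a simple action whose sponge is the $(n-2)$-skeleton of a simple $n$-polytope $P$.
\begin{enumerate}
\item There is a reduction $X_0$ of a quasitoric manifold over $P$ with the same weighted sponge. The action $X$ is equivariantly homeomorphic to $X_0$ if and only if $\ell(X)=0$.
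\item If $P$ is a simplex, then $X$ is equivariantly homeomorphic to $\CP^n$ with a linear action.
\item If $P$ is not a simplex, there are infinitely many pairwise inequivalent simple actions with the weighted sponge of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The $S_i$ are the boundaries of the facets of $P$, so \eqref{eqStar} holds. By (A), $e$ maps each $H(\sigma(x))$ isomorphically onto $H_1(T)$. Hence $\Zo^m/\Ker e$ is a lattice of rank $n$, and the images of the $v_i$, $i\in\sigma(x)$, form a basis of it. So the images of all the $v_i$ define a characteristic function on $P$. The sublattice $H([m])/\Ker e=H_1(T)$ defines a reduction $X_0$ with stabilizers $\mu$.

Its orbit space is $\dd P*S^1$, see \cite[Theorem 5.1]{Ay}. This join is the union of $N$ and the mapping cylinder of $f_0$. Therefore $\ell(X_0)=0$, for any marking. Now apply Theorem~\ref{thmMain}.

(2) Any $n$ facets of a simplex meet, so $\Lk(Z)=0$. A quasitoric manifold over a simplex is $\CP^n$ with a linear action.

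(3) A simple $n$-polytope in which any $\lfloor n/2\rfloor+1$ facets meet is a simplex \cite[Chapter 7]{Gr}. Since $\lfloor n/2\rfloor+1\leqslant n-2$, Theorem~\ref{thmRank}(2) applies.
\end{proof}

\begin{ex}
Let $\{t_1\cdots t_n=1\}$ act linearly on $S^{2n}\subset\Co^n\oplus\Ro$. The sponge satisfies \eqref{eqStar}, and all $n$ spheres $S_i$ pass through the poles. Hence, for $n\geqslant5$, every simple action with this weighted sponge is equivariantly homeomorphic to the linear one.
\end{ex}

\end{document}
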